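# A short proof of the matching criterion for sparse factor analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sturma, Kranzlmüller, Portakal and Drton proved that their matching criterion implies generic sign-identifiability in sparse factor analysis. Their proof rests on a characterization of the vanishing minors of $\Lambda\Lambda^\top$. We give a short proof that does not need this characterization. One alternating-path argument extracts two square submatrices of $\Lambda$, and the theorem follows by cancelling them. We also give a self-contained proof of the authors' extension of the criterion, and we use the square submatrices to prove their conjecture that both criteria are NP-complete to decide.

## 1. The theorem and what is new

A *factor analysis graph* $G$ has a finite set $V$ of observed nodes, a finite set $H$ of factors, and edges directed from $H$ to $V$. We write $\operatorname{pa}$ and $\operatorname{ch}$ for parents and children, taking unions when the argument is a set. The graph $G-S$ is obtained by deleting the factors in $S$.

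A *parameter* consists of a positive diagonal matrix $\Omega$ and a real $V\times H$ matrix $\Lambda=(\lambda_{vh})$ with $\lambda_{vh}=0$ unless $h\to v$. Its covariance matrix is
$$\Sigma=\Lambda\Lambda^\top+\Omega .$$
Write $\Lambda_h$ for column $h$. The factor $h$ is *generically sign-identifiable* if, for Lebesgue-almost every parameter $(\Omega,\Lambda)$, every parameter $(\tilde\Omega,\tilde\Lambda)$ with the same covariance matrix satisfies $\tilde\Lambda_h=\pm\Lambda_h$.

Let $W,U\subseteq V$ both have size $k$. A *matching* of $W$ and $U$ is a system of $k$ paths $w\leftarrow g\to u$ whose left ends exhaust $W$, whose right ends exhaust $U$, and whose factors $g$ are distinct. The two ends of a path may coincide. (In [SKPD] these are called intersection-free matchings.)

**Theorem 1 (matching criterion; [SKPD, Theorem 4.8]).** *Let $h\in H$, $S\subseteq H\setminus\{h\}$, $v\in V$ and $W,U\subseteq V$ satisfy:*

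* *(i) $\operatorname{pa}(v)\setminus S=\{h\}$ and $v\notin W\cup U$;*
* *(ii) $W$ and $U$ are disjoint, nonempty and of equal size;*
* *(iii) $G-S$ has a matching of $W$ and $U$;*
* *(iv) $G-S$ has no matching of $\{v\}\cup W$ and $\{v\}\cup U$.*

*If every factor in $S$ is generically sign-identifiable, then so is $h$.*

### Previous work

Anderson and Rubin [AR, Theorem 5.1] showed that $\Omega$ is identified if, after any row of $\Lambda$ is deleted, two disjoint sets of rows of rank $|H|$ remain. Hosszejni and Frühwirth-Schnatter [HF] expressed the generic form of this condition through bipartite matchings and showed how to test it in polynomial time. Bekker and ten Berge [BtB] proved generic identifiability of $\Omega$ for unrestricted loadings below the Ledermann bound.

Theorem 1 goes beyond [AR] by allowing $|W|<|H|$. The only earlier proof I know is the one in [SKPD]. Following the work on trek separation [STD], it first shows that a minor of $\Lambda\Lambda^\top$ is a nonzero polynomial exactly when a matching exists. That step uses the Cauchy–Binet formula, the Lindström–Gessel–Viennot lemma and a non-cancellation argument. The proof then applies both directions of this equivalence and solves the Laplace expansion of a bordered minor for $\lambda_{vh}^2$.

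### What is new

1. **A simpler proof of Theorem 1, at full strength (Section 2).** It removes the characterization of minors, all three of its ingredients, and the Laplace expansion. It uses no min–max theorem in their place. Beyond matrix algebra, it needs only the fact that a nonzero polynomial is nonzero almost everywhere.
2. **A simpler form of the criterion (Corollary 3).** The matching criterion is equivalent to the Anderson–Rubin condition at $v$ for a set of common parents. A set intersection replaces the non-existence condition (iv).
3. **A proof of Conjecture 5.3 of [SKPD] (Section 4),** obtained from this simpler form.

Section 3 proves the extension of the criterion given in [SKPD], including the theorem of [BtB] that is only cited there. The proof of Theorem 1 does not use Sections 3 and 4.

Alternating paths are a classical tool of matching theory [Be]. Identity (2) below is the Anderson–Rubin argument in matrix form. The routine opening and closing steps, subtracting the known columns and reading off column $h$, are as in [SKPD].

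## 2. Proof of the matching criterion

A *square block* for $(h,v)$ is a set $C\ni h$ of factors, together with $2|C|$ distinct nodes $w_c,u_c\in\operatorname{ch}(c)\setminus\{v\}$ for $c\in C$, such that the two *sides* $W_C=\{w_c:c\in C\}$ and $U_C=\{u_c:c\in C\}$ satisfy
$$\operatorname{pa}(W_C)\cap\operatorname{pa}(U_C)=C. \tag{1}$$

**Lemma 2.** *Under (i)–(iv), the graph $G-S$ has a square block for $(h,v)$.*

*Proof.* Work in $G-S$. Every matching of $W$ and $U$ uses $h$, since otherwise adding $v\leftarrow h\to v$ would contradict (iv). Fix one such matching, with paths $w_g\leftarrow g\to u_g$ for $g\in K$.

Let $R_W$ consist of $h$ and all factors reachable from $h$ by repeatedly stepping from a factor $g\in K$ to a parent of $w_g$. Define $R_U$ in the same way using $u_g$, and put $C=R_W\cap R_U$.

Suppose that $g\in C\setminus K$. Take a shortest route $h=g_0,g_1,\dots,g_r=g$ witnessing $g\in R_W$, and reassign $w_{g_i}$ to its parent $g_{i+1}$ for each $i<r$. This pairs $W$ bijectively, along edges, with $(K\setminus\{h\})\cup\{g\}$. Since $g\in R_U$, we can pair $U$ with the same set. Together these pairings form a matching of $W$ and $U$ that omits $h$, a contradiction.

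Hence $C\subseteq K$, so $W_C$ and $U_C$ are defined. By construction $C\subseteq\operatorname{pa}(W_C)\subseteq R_W$ and $C\subseteq\operatorname{pa}(U_C)\subseteq R_U$, which gives (1). ∎

*Proof of Theorem 1.* Take the block from Lemma 2 and put
$$\Gamma=\sum_{g\notin S}\Lambda_g\Lambda_g^\top,\qquad P=\Lambda_{W_C,C},\qquad Q=\Lambda_{U_C,C},\qquad x=\Lambda_{v,C}.$$
Only common parents of $i$ and $j$ contribute to $\Gamma_{ij}$. So (1) and (i) give
$$\Gamma_{W_C,U_C}=PQ^\top,\qquad \Gamma_{v,U_C}=xQ^\top,\qquad \Gamma_{W_C,v}=Px^\top,\qquad \Gamma_{vv}=xx^\top .$$
Whenever $\Gamma_{W_C,U_C}$ is invertible, so are the square matrices $P$ and $Q$, and they cancel:
$$\Gamma_{v,U_C}\,(\Gamma_{W_C,U_C})^{-1}\,\Gamma_{W_C,v}=xQ^\top(PQ^\top)^{-1}Px^\top=\Gamma_{vv}. \tag{2}$$

The polynomial $\lambda_{vh}\det P\det Q$ is nonzero, because the graph allows $\lambda_{vh}=1$ and $P=Q=I$. Thus, at almost every parameter, this polynomial does not vanish and the columns in $S$ are determined up to sign.

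Fix such a parameter, and let $(\tilde\Omega,\tilde\Lambda)$ be any parameter with the same $\Sigma$. The columns in $S$ contribute equally to both, so $\tilde\Gamma$ and $\Gamma$ agree off the diagonal. The left side of (2) involves only off-diagonal entries. Hence (2) applies to both parameters and gives $\tilde\Gamma_{vv}=\Gamma_{vv}$.

So $\tilde\Gamma$ and $\Gamma$ have the same column $v$. By (i), this says
$$\tilde\lambda_{vh}\tilde\Lambda_h=\lambda_{vh}\Lambda_h .$$
Entry $v$ gives $\tilde\lambda_{vh}=\pm\lambda_{vh}\ne0$, and therefore $\tilde\Lambda_h=\pm\Lambda_h$. ∎

This completes the proof of the main theorem. Lemma 2 also has an immediate converse.

**Corollary 3.** *Suppose $\operatorname{pa}(v)\setminus S=\{h\}$. Sets $W,U$ satisfying (i)–(iv) exist if and only if $G-S$ has a square block for $(h,v)$.*

*Proof.* One direction is Lemma 2. For the other, take $W=W_C$ and $U=U_C$. Conditions (i)–(iii) are clear. A matching as in (iv) would need $|C|+1$ distinct factors, all lying in $C$. ∎

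The worked examples in [SKPD] verify (iv) by this count. Lemma 2 shows that the count always suffices after shrinking $W$ and $U$.

Shrinking can be necessary. For example, let
$$\operatorname{pa}(v)=\operatorname{pa}(u_h)=\{h\},\qquad \operatorname{pa}(w_h)=\{h,g\},\qquad \operatorname{pa}(w_g)=\operatorname{pa}(u_g)=\{g,g'\}.$$
The sets $W=\{w_h,w_g\}$ and $U=\{u_h,u_g\}$ satisfy (i)–(iv) with $S=\emptyset$, but they have three common parents. The proof finds $R_W=\{h,g,g'\}$ and $R_U=C=\{h\}$.

## 3. The extension of the criterion

For $B\subseteq V$, let $\operatorname{jpa}(B)$ be the set of factors with at least two children in $B$.

**Theorem 4 (local BB-criterion; [SKPD, Theorem 4.15]).** *Let $S\subseteq H$, $B=\{b_1,\dots,b_p\}$ and $\operatorname{jpa}(B)\setminus S=\{\ell_1,\dots,\ell_m\}$, with $m\le p$. Suppose that:*

* *(a) $\operatorname{ch}(\ell_j)\cap B=\{b_j,\dots,b_p\}$ for each $j$;*
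* *(b) each $\operatorname{ch}(\ell_j)$ can be ordered, with its elements in $B$ first, so that every child $y\notin B$ has an earlier child $y'$ with $(\operatorname{pa}(y)\cap\operatorname{pa}(y'))\setminus S\subseteq\{\ell_1,\dots,\ell_j\}$;*
* *(c) $p<\binom{p-m+1}{2}$.*

*If every factor in $S$ is generically sign-identifiable, then so are $\ell_1,\dots,\ell_m$.*

In [SKPD], condition (c) is written $p+d<\binom{p+1}2$, where $d=\binom{p+1}2-\binom{p-m+1}2$ is the number of edges in (a).

The substance of Theorem 4 is the following result of [BtB]. I claim no novelty for it, and include a proof to keep the paper self-contained.

**Lemma 5.** *Let $1\le m\le p$, put $k=p-m$, and suppose $p<\binom{k+1}2$. For almost every $p\times m$ matrix $L$ with zeros above the diagonal, no nonzero diagonal matrix $\Delta$ satisfies $\operatorname{rank}(LL^\top+\Delta)\le m$.*

*Proof.* The top $m\times m$ block $A$ of $L$ is almost always invertible. Put $J=LA^{-1}$ and $\Psi=(AA^\top)^{-1}$, so that $LL^\top=J\Psi^{-1}J^\top$. By the Cholesky decomposition, the last $k$ rows of $J$ and the positive definite matrix $\Psi$ are smooth coordinates for $L$ once the signs on the diagonal of $A$ are fixed. By Fubini's theorem, it suffices to fix a $J$ in which any $m$ rows are independent and show that the exceptional $\Psi$ form a null set.

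Suppose that $M=J\Psi^{-1}J^\top+\Delta$ has rank at most $m$, where $\Delta=\operatorname{diag}(\delta_i)\neq0$. Put $T=\{i:\delta_i=0\}$. Then $|T|<m$. Otherwise an $m$-subset $T'\subseteq T$ and an index $i\notin T$ would give the principal minor $\delta_i\det(J_{T'})^2/\det\Psi\ne0$ of order $m+1$.

On the space $Y=\{y\in\mathbb R^m:(Jy)_i=0\text{ for all }i\in T\}$, consider the symmetric form
$$\beta(z,y)=z^\top\Psi y+\sum_{i\notin T}\delta_i^{-1}(Jz)_i(Jy)_i . \tag{3}$$
For $x\in\ker M$, put $y=\Psi^{-1}J^\top x$. Then $Jy=-\Delta x$, so $y\in Y$, and for every $z\in Y$,
$$\beta(z,y)=(Jz)^\top x-\sum_{i\notin T}(Jz)_ix_i=0 .$$
The map $x\mapsto y$ is injective. Indeed, if $y=0$, then $\Delta x=0$ and $J^\top x=0$, so $x$ is a linear relation among the independent rows of $J$ indexed by $T$. Hence $\beta$ has nullity at least $\dim\ker M\ge k$.

The symmetric forms on $Y$ of nullity $r$, if there are any, form a manifold of codimension $\binom{r+1}2$: locally, a symmetric $r\times r$ Schur complement must vanish. By (3), the restriction of $\Psi$ to $Y$ differs from such a form, with $r\geq k$, by a linear combination of at most $p<\binom{k+1}2$ fixed forms. It therefore lies in a null set depending only on $J$ and $T$. Restriction to $Y$ is a linear surjection, and there are finitely many sets $T$. So the exceptional $\Psi$ form a null set. ∎

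*Proof of Theorem 4.* Assume $m\ge1$, and let $L$ be the submatrix of $\Lambda$ with rows $b_1,\dots,b_p$ and columns $\ell_1,\dots,\ell_m$. At almost every parameter, all edge loadings are nonzero, the columns in $S$ are determined up to sign, and $L$ satisfies Lemma 5. Fix such a parameter and any other parameter with the same $\Sigma$.

The matrices $LL^\top$ and $\tilde L\tilde L^\top$ agree off the diagonal, so they are equal by Lemma 5. Comparing their columns successively, as in the Cholesky decomposition, shows that $\tilde L=L$ up to column signs. Change the signs of columns of $\tilde\Lambda$ so that $\tilde L=L$.

Suppose that $\tilde\lambda_{y\ell_j}\ne\lambda_{y\ell_j}$ for some $j$ and $y$. Choose the least such $j$, and then the earliest such $y$ in the order from (b). Then $y\notin B$. For the node $y'$ supplied by (b), comparing the two expressions for $\Sigma_{yy'}$ gives
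$$\lambda_{y'\ell_j}(\tilde\lambda_{y\ell_j}-\lambda_{y\ell_j})=0,$$
a contradiction. ∎

## 4. An application of square blocks: NP-completeness

A graph is *M-identifiable* if all its factors can be certified by repeated use of Theorem 1, where each $S$ consists of factors already certified. Childless factors count as certified from the start. It is *extended M-identifiable* if Theorem 4 may also be used.

Both properties are decidable in polynomial time when $|W|$ and $|B|$ are bounded [SKPD, Section 5]. Conjecture 5.3 of that paper states that the unrestricted problems are NP-complete. NP-completeness was known for a single step of a different criterion, the latent-factor half-trek criterion [BDSW].

**Theorem 6.** *Deciding M-identifiability and deciding extended M-identifiability are both NP-complete.*

*Proof.* Both problems are in NP. A certificate lists at most $|H|$ steps, each with a square block or with the orderings in Theorem 4.

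We reduce from Set Splitting, which is NP-complete ([Lo]; [GJ, problem SP4]). The input is a family $E_1,\dots,E_r\subseteq\{1,\dots,n\}$. The question is whether the elements can be coloured red and blue so that every $E_j$ contains both colours. We may assume $r\ge2$ and $|E_j|\ge2$ for all $j$.

**Construction.** Put $N=r+5$ and $s=nN+2$. The factors are $h,g,z_0,\dots,z_s$ and the elements of $F=\{f_1,\dots,f_r\}$. Divide $z_2,\dots,z_{s-1}$ into consecutive runs $Z_1,\dots,Z_n$ of length $N$. The observed nodes are as follows.

| Node | Parents |
|---|---|
| $v$ | $h$ |
| $a_1$ | $h,g$ |
| $a_2$ | $h,g,z_0$ |
| $a_3$ | $h,g$ and all of $F$ |
| $a_4$ | $h,g,z_0,z_s$ and all of $F$ |
| $y_i$ for $1\le i\le s$ | $z_{i-1},z_i$ |
| $t_e$ for $e=0,1$ | all $z_i$ with $i\ge1$ and $i\equiv e \pmod 2$ |
| $o_{jx}$ for $x\in E_j$ | $f_j$ and all of $Z_x$ |
| $q$ | $z_1,\dots,z_s$ and all of $F$ |

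Since M-identifiability implies extended M-identifiability, the next two implications prove that both problems are NP-hard.

**A valid colouring implies M-identifiability.** Take $C=\{h,g\}\cup F$ and
$$(w_h,w_g)=(a_2,a_4),\qquad (u_h,u_g)=(a_1,a_3),\qquad w_{f_j}=o_{jx},\qquad u_{f_j}=o_{jx'},$$
where $x\in E_j$ is red and $x'\in E_j$ is blue. Outside $C$, the parents of $W_C$ lie in $\{z_0,z_s\}$ and the red runs, while those of $U_C$ lie in the blue runs. So this is a square block for $(h,v)$, and it certifies $h$ by Corollary 3.

The remaining factors are certified in the following order by blocks of size one, deleting each factor once it is certified.

| Factor | Node with no other remaining parent | The two sides |
|---|---|---|
| $g$ | $a_1$ | $a_2$ and $a_3$ |
| $z_0$ | $a_2$ | $y_1$ and $a_4$ |
| $z_i$, $i=1,\dots,s-1$ | $y_i$ | $y_{i+1}$ and $t_{i\bmod 2}$ |
| $z_s$ | $y_s$ | $a_4$ and $t_{s\bmod 2}$ |
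| $f_j$, $j=1,\dots,r$ | $o_{jx}$ | $o_{jx'}$ and $a_3$ |

**Extended M-identifiability implies a valid colouring.** No factor is childless, so the first step that certifies a factor has $S=\emptyset$.

We first show that this step cannot use Theorem 4. If it did, then $B\subseteq\operatorname{ch}(\ell_1)$, and (c) with $m\ge1$ would give $|B|\ge|\operatorname{jpa}(B)|+3\ge4$. Every choice of $\ell_1$ fails:

* The factor $z_0$ has only three children.
* If $\ell_1=z_1$, then $B=\{y_1,y_2,t_1,q\}$. But then $z_2\in\operatorname{jpa}(B)$, forcing $|B|\ge5$.
* If $\ell_1\in\{h,g\}$, then $h,g\in\operatorname{jpa}(B)$, so $B=\{v,a_1,\dots,a_4\}$. But then $z_0\in\operatorname{jpa}(B)$, forcing $|B|\ge6$.
* Otherwise $q$ is a child of $\ell_1$ and shares at least two parents with every other child of $\ell_1$. If $q\notin B$, this contradicts (b). If $q\in B$, it contradicts (a), by which $b_1$ and $b_i$ share only the parent $\ell_1$ for every $i>1$.

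So the first step uses Theorem 1. Since $v$ is the only node with exactly one parent, Lemma 2 gives a square block $C$ for $(h,v)$.

Both $w_h$ and $u_h$ are children of $g$, so $g\in C$ and $\{w_h,w_g,u_h,u_g\}=\{a_1,\dots,a_4\}$. This leaves only one child available for $z_0$, so $z_0\notin C$. By (1), $a_2$ and $a_4$ lie on the same side. Each side contains exactly two of the $a_i$, so $a_3$ and $a_4$ lie on opposite sides. Hence $F\subseteq C$.

A run $Z_x$ has at most $(N+1)+2+r+1<2N$ children, counting nodes of types $y$, $t$, $o$ and $q$ in turn. Thus $Z_x\not\subseteq C$. By (1), if one side contains $o_{jx}$, then the other side contains neither $q$ nor any $o_{j'x}$.

The distinct nodes $w_{f_j}$ and $u_{f_j}$ belong to $\{q\}\cup\{o_{jx}:x\in E_j\}$, so neither of them is $q$. Colour $x$ red if $W_C$ contains some $o_{jx}$, and blue otherwise. For every $j$, the node $w_{f_j}$ gives a red element of $E_j$, and $u_{f_j}$ gives a blue one. ∎
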